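\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{leme}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{defi}{Definition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\RInd}{R\!\operatorname{Ind}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\rr}{\mathfrak r}
\newcommand{\one}{\mathbf 1}
\newcommand{\half}{\tfrac12+\mathbb Z}

\begin{document}
\begin{center}
{\Large Functorial Clifford relations for geometric induction and restriction}
\end{center}
\begin{center}
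Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\section*{Introduction}

In 2016, inspired by Zelevinsky's treatment of finite general linear groups (\cite{Ze}), Caroline Gruson and Vera Serganova made the infinite Clifford algebra act on the sum $\K$ of the Grothendieck groups of the supergroups $SOSP(2m+1,2n)$ (\cite{GS}). The generators $\gamma^a$ and $\eta_a$, $a\in\half$, are the Euler characteristics, up to sign, of geometric induction and geometric restriction. The main theorem of \cite{GS} states that
\begin{equation}\label{cliff}
\gamma^a\gamma^b+\gamma^b\gamma^a=0,\qquad \eta_a\eta_b+\eta_b\eta_a=0,\qquad \gamma^a\eta_b+\eta_b\gamma^a=\delta_{a,b}.
\end{equation}
These are identities between operators on $\K$, and the authors point out that their proof of the last one is not functorial.

In this paper we determine what the relations (\ref{cliff}) become for the functors themselves, for all values of $a$ and $b$.

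\bigskip

The example of $GL(1,1)$ shows what to expect. Here geometric induction produces the Kac modules $K(\lambda)$. In an atypical block, the total space $\Ext^\bullet(K(\lambda),K(\mu))$ has dimension $0$, $1$ or $2$ according as $\lambda>\mu$, $\lambda=\mu$ or $\lambda<\mu$. In the third case its Euler characteristic is zero, so half of the orthogonality relations hold only in the Grothendieck group. They all become true when $K(\mu)$ is replaced by the dual Kac module.

\bigskip

We now turn to $SOSP(2m+1,2n)$. Let $\D$ be the sum over $m,n$ of the bounded derived categories of finite-dimensional modules. Let $\Gamma^a$ and $H_a$ be derived geometric induction and restriction, and let $\nabla^a$ be the conjugate of $\Gamma^a$ by duality; it induces the same operator on $\K$ as $\Gamma^a$. Put $\nu=1$ if $ab>0$ and $\nu=0$ if $ab<0$. Theorem \ref{main} gives $\Gamma^a\Gamma^a=H_aH_a=0$, an exact triangle
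\begin{equation}\label{tri}
\Gamma^aH_a\longrightarrow \Id\longrightarrow H_a\Gamma^a\longrightarrow
\end{equation}
formed by the adjunction morphisms and, for $a\neq b$, isomorphisms of functors
\begin{align}
\Gamma^b\Gamma^a&\simeq\Gamma^a\Gamma^b[\nu],\quad H_bH_a\simeq H_aH_b[\nu] &&\text{if } |a|\geq|b|,\label{same}\\
H_b\Gamma^a&\simeq\Gamma^aH_b[\nu] &&\text{if } |b|\geq |a|,\label{mixed}\\
H_b\nabla^a&\simeq\nabla^aH_b[-\nu] &&\text{in all cases.}\label{dual}
\end{align}
For $|b|<|a|$, the isomorphism (\ref{mixed}) is replaced by exact triangles whose extra terms are explicit and cancel in $\K$. The relations (\ref{cliff}) follow.

One would like (\ref{mixed}) to hold for all $a\neq b$. Theorem \ref{nogo} shows that it fails for every pair with $|b|<|a|$, and that (\ref{tri}) does not split for any $a$. It also shows that no other choice of functors removes the first defect: the operators $\gamma^a,\eta_a$ have no lifts to $\D$ which satisfy all the off-diagonal relations as isomorphisms and the diagonal ones as triangles.

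The relations which do hold are enough to decompose $\D$ as one decomposes a module over a Clifford algebra (Theorem \ref{fock}). The objects killed by all the $H_a$ are those built from the trivial modules of the supergroups $SOSP(2k+1,2k)$, $k\geq0$. Their images under products of the $\Gamma^a$ form a semiorthogonal decomposition of $\D$. In particular the Euler characteristics $\mathcal E(\lambda)$ of \cite{GS} are, up to sign, the classes of an exceptional collection, and $\K$ is a direct sum of Fock spaces, one for each $k$. The Fock space of \cite{GS} is the summand $k=0$.

\bigskip

Our method is that of the geometric lemma of Bernstein and Zelevinsky \cite{BZ}, carried out with local cohomology as in Kempf's work \cite{Ke}. The unwanted terms are removed by the Casselman--Osborne argument \cite{CO}. The proof of (\ref{same}) is the usual reduction to $GL(2)$ and $GL(1,1)$, see Penkov \cite{Pe}.

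The closest results we know are those of You-Hung Hsu \cite{Hs1,Hs2,Hs3}. He obtains exact triangles, complementary idempotents and semiorthogonal decompositions from an action of a shifted $0$-affine algebra on coherent sheaves on ordinary partial flag varieties, and the formal part of Section \ref{secfock} follows the same pattern. Clifford relations have been categorified on other categories in \cite{FPS,CS,Ti,Go}. For orthosymplectic supergroups, the abelian categories are in general not highest weight categories (Ehrig and Stroppel \cite{ES}). There is a virtual BGG reciprocity \cite{GS2}, which Coulembier \cite{Co} made into an actual one for relatively generic weights. Parabolic Euler characteristics were used to describe $\K$ in \cite{GS1,SV}, and the statement about $\K$ in Corollary \ref{cor} is close to those works.

We treat only the series $SOSP(2m+1,2n)$, and we do not study the relations between the natural transformations that we construct.

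\section{Setting and notation}\label{setting}

The ground field is $\C$. Let $G=G_{m,n}=SOSP(2m+1,2n)$, with Lie superalgebra $\g$ and standard module $V$. The weights of $V$ are $0$, $\pm\varepsilon_i$ ($i\leq m$) and $\pm\delta_j$ ($j\leq n$). We call the $\varepsilon_i$ and the $\delta_j$ the {\it coordinates} of {\it type} $\varepsilon$ and of {\it type} $\delta$. They are pairwise orthogonal, and $(\varepsilon_i,\varepsilon_i)=1=-(\delta_j,\delta_j)$.

All modules are rational. As usual we ignore the change of parity by requiring that the parity of a module be given by the action of $-1\in SP(2n)$. Let $\mathcal F_{m,n}$ be the category of finite-dimensional $G_{m,n}$-modules, and
$$\D_{m,n}:=D^b(\mathcal F_{m,n}),\qquad \D:=\oplus_{m,n}\D_{m,n},\qquad \K:=K_0(\D).$$
We identify $\D_{m,n}$ with the category of complexes of rational modules whose total cohomology is finite-dimensional. The trivial module of $G_{k,k}$ is denoted $\one_k$.

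A {\it triangle of functors} is a sequence of natural transformations $F\to F'\to F''\to F[1]$ which is an exact triangle on every object. A {\it filtration} of an object $N$ with factors $N_1,\dots,N_r$ is a sequence $0=F_0\to F_1\to\dots\to F_r=N$ such that the cone of $F_{i-1}\to F_i$ is $N_i$.

For a coordinate $\xi$, the stabilizer of the weight line $V_\xi$ is a parabolic subgroup
$$P_\xi=(Z_\xi\times G^\xi)\ltimes R_\xi,\qquad Z_\xi\simeq\C^*.$$
The roots of the nilradical $\rr_\xi$ are those in which $\xi$ has a positive coefficient. By renumbering the coordinates we identify $G^\xi$ with $G_{m-1,n}$ or $G_{m,n-1}$. Let $d_\xi$ be the even dimension of $G/P_\xi$, and define $\varrho_\xi$ by $\Ber(\rr_\xi)=\C_{2\varrho_\xi\xi}$. Then
\begin{align*}
d_\xi&=2m-1,&\varrho_\xi&=m-n-\tfrac12&&\text{in type }\varepsilon,\\
d_\xi&=2n-1,&\varrho_\xi&=n-m-\tfrac12&&\text{in type }\delta.
\end{align*}

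We use the standard formalism of induction for supergroups, see \cite{Br,MT,Pe}. For a homomorphism $\varphi:K\to K'$, let $\varphi_*$ be the derived right adjoint of restriction. It is compatible with composition and satisfies the projection formula. If $\varphi$ is a closed embedding, then $\varphi_*=\RInd_K^{K'}$ is the cohomology of the associated sheaf on $K'/K$. If $\varphi$ is a projection $K'\ltimes R\to K'$ with $R$ unipotent, then $\varphi_*$ is computed by the Chevalley--Eilenberg complex $C^\bullet(\rr,\cdot)$.

We write $\HH(X,\cdot)$ for the derived global sections of equivariant quasi-coherent sheaves on a noetherian superscheme $X$, and $\HH_x(X,\cdot)$ for those supported at a fixed point $x$. As in the even case, their cohomology commutes with direct limits and with forgetting the group action.

\section{Three functors on $\D$}

It is convenient to allow parameters of both signs for each type. For $s,t\in\half$ we set
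$$I^s_\xi M:=\RInd_{P_\xi}^G\big(\C_{(s+\varrho_\xi)\xi}\boxtimes M\big),\qquad
J^\xi_tN:=C^\bullet(\rr_\xi,N)_{t-\varrho_\xi}.$$
Here $M$ is a complex of $G^\xi$-modules, $R_\xi$ acts trivially on $\C_{(s+\varrho_\xi)\xi}\boxtimes M$, and the last subscript denotes a weight space of $Z_\xi$. The second formula makes sense for any complex of $P_\xi$-modules.

The weights of $Z_\xi$ in $\Lambda^j(\rr_\xi^*)$ are at most $-j$. Hence $J_t^\xi$ preserves $\D$, and $J_t^\xi N=0$ for $N\in\D$ and $t$ large. The endofunctors $I_\xi^s$ and $J^\xi_t$ of $\D$ depend only on the type of $\xi$. We set $J^\xi_t=0$ on $\D_{m,n}$ if $G_{m,n}$ has no coordinate of that type.

\begin{defi}
Let $a\in\half$, and let $\xi$ be of type $\varepsilon$ if $a>0$ and of type $\delta$ if $a<0$. We set
$$\Gamma^aM:=\Big(\RInd_{P_\xi}^G\big((\C_{(|a|-\varrho_\xi)\xi}\boxtimes M)^*\big)\Big)^*,\qquad H_a:=J^\xi_{|a|},$$
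$$\nabla^aM:=(\Gamma^a(M^*))^*=I_\xi^{-|a|}M.$$
\end{defi}

For a module $M$, the cohomology modules of $\Gamma^aM$ and $H_aM$ are the modules $\Gamma_i^a(M)$ and $H_a^j(M)$ of \cite[Definition 1]{GS}. The operators $\gamma^a$ and $\eta_a$ are those induced by $\Gamma^a$ and $H_a$, multiplied by $sgn(a)^m$ on $K_0(\D_{m,n})$. Since $-1$ belongs to the Weyl group, duality is trivial on $\K$, so $\nabla^a$ and $\Gamma^a$ induce the same operator.

\begin{leme}\label{adj}
The functor $I_\xi^s[d_\xi]$ is left adjoint to $J_s^\xi$, and $\Gamma^a\simeq I^{|a|}_\xi[d_\xi]$. In particular $\Gamma^a$ is left adjoint to $H_a$.
\end{leme}

\begin{proof}
Let $P=P_\xi$ and $W=\C_{(s-\varrho_\xi)\xi}\boxtimes M$. The dualizing sheaf of the projective supermanifold $G/P$ is associated with $\Ber(\rr_\xi)$. So Serre duality \cite{OP} gives $(\RInd_P^G W^*)^*\simeq I^s_\xi M[d_\xi]$. Moreover, in the derived categories,
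$$\Hom_G((\RInd_P^GW^*)^*,N)=\Hom_P(N^*,W^*)=\Hom_P(W,N)=\Hom_{G^\xi}(M,J_s^\xi N).\qedhere$$
\end{proof}

Let $\Omega$ be the quadratic Casimir element, normalized so as to act by $(\lambda+\rho,\lambda+\rho)$ on a module with highest weight $\lambda$. We say that a complex {\it has eigenvalue} $c$ if $\Omega-c$ is locally nilpotent on its cohomology. Every rational module is the direct sum of its generalized eigenspaces. We denote by $\pr_c$ the corresponding exact projection functors.

\begin{leme}\label{casimir}
If a bounded complex of $\g$-modules $N$ has eigenvalue $c$, then $J_t^\xi N$ has eigenvalue $c-(\xi,\xi)t^2$. If $M\in\D$ has eigenvalue $c$, then $I_\xi^sM$ has eigenvalue $c+(\xi,\xi)s^2$.
\end{leme}

\begin{proof}
Let $z$ be the generator of the Lie algebra of $Z_\xi$ with $\xi(z)=1$, and let $\Omega'$ be the Casimir element of $G^\xi$. The elements $\Omega$ and $\Omega'+(\xi,\xi)(z+\varrho_\xi)^2$ act in the same way on the $\rr_\xi$-invariants of any $\g$-module. Since $U(\g)$ is free over $U(\rr_\xi)$, the functors $H^i(\rr_\xi,\cdot)$ form a universal $\delta$-functor on $\g$-modules, so the two actions agree on all of them. This proves the first assertion. The second follows by adjunction.
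\end{proof}

\begin{prop}\label{ranktwo}
If $\xi$ and $\zeta$ have the same type, then $I^s_\xi I^s_\zeta=0$, and $I_\xi^sI_\zeta^t\simeq I_\xi^tI_\zeta^s[-1]$ for $s>t$. If they have different types and $s+t\neq0$, then $I_\xi^sI_\zeta^t\simeq I_\zeta^tI_\xi^s$.
\end{prop}

\begin{proof}
We take for $\xi,\zeta$ two distinct coordinates of $G$. The stabilizer $\hat P$ of the plane $V_\xi\oplus V_\zeta$ has Levi subgroup $K\times G^{\xi\zeta}$, where $K=GL(2)$ or $GL(1,1)$. Let $\alpha=\xi-\zeta$, and let $B\subset K$ be the Borel subgroup with root $\alpha$. Let $2\hat\rho$ be the weight of the Berezinian of the nilradical of $\hat P$. It is a character of $K$, so $(\hat\rho,\alpha)=0$. Transitivity of induction gives
$$I_\xi^sI_\zeta^tM\simeq\RInd_{\hat P}^G\big((\RInd_B^K\C_\mu)\boxtimes M\big),\qquad \mu=s\xi+t\zeta+\hat\rho\pm\alpha/2,$$
with the sign $+$ for $GL(2)$ and $-$ for $GL(1,1)$.

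For $GL(2)$, the line bundle associated with $\mu$ is $\mathcal O_{\mathbb P^1}(t-s-1)$. It is acyclic if $s=t$. If $s>t$, its only cohomology is $H^1$, which is isomorphic to the $H^0$ obtained after exchanging $s$ and $t$.

For $GL(1,1)$, the complex $\RInd_B^K\C_\mu$ is a two-dimensional module in degree $0$, with weights $s\xi+t\zeta+\hat\rho\pm\alpha/2$. It is simple since $(\mu,\alpha)=(\xi,\xi)(s+t)\neq0$. The functor $I_\zeta^tI_\xi^s$ is obtained in the same way from the opposite Borel subgroup. This gives a simple module with the same weights, hence an isomorphic one.
\end{proof}

\section{Restriction of an induced complex}

In this section we compute $J_t^\xi I_\zeta^s$, where the types of $\xi$ and $\zeta$ are arbitrary. We abbreviate $J_t=J_t^\xi$, $I^s=I^s_\zeta$, $P=P_\xi$ and $\rr=\rr_\xi$.

When the types agree, we need the cohomology of a generalized Verma module:
$$\mathcal V_t^sM:=J_t\Big(U(\g)\otimes_{U(\p)}\big(\C_{(s-\varrho_\xi)\xi}\boxtimes M\big)\Big).$$
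If we forget the differential, this is the weight space of weight $t-s$ in $\Lambda^\bullet(\rr^*)\otimes S^\bullet(\g/\p)\otimes M$. So $\mathcal V^s_t$ is an endofunctor of $\D$, and
\begin{equation}\label{verma}
\mathcal V_t^s=0\ \text{ if }t>s,\qquad \mathcal V_s^s=\Id,\qquad \mathcal V^s_t\text{ induces }0\text{ on }\K\text{ if }t<s.
\end{equation}
The last assertion holds because $\g/\p\simeq\rr^*$ as $Z_\xi\times G^\xi$-modules, and the Koszul complex $\Lambda^\bullet(\rr^*)\otimes S^\bullet(\rr^*)$ is exact in nonzero weight.

\begin{prop}\label{mackey}
Let $s,t\in\half$.
\begin{enumerate}
\item If the types agree and $s+t\neq0$, there is a triangle of functors
$$\mathcal V_t^s[-d_\xi]\to J_tI^s\to I^sJ_t[-1]\to,$$
where $d_\xi$ refers to the supergroup to which we induce in $J_tI^s$.
\item If the types agree, $t>0$ and $J_uM=0$ for all $u\geq t$, then $J_tI^{-t}M\simeq M$, naturally in $M$.
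\item If the types differ and $t\geq s$, then $J_tI^s\simeq I^sJ_t$.
\item If the types differ and $i=s-t>0$, there are a functor $\Theta$ and triangles of functors
$$I^sJ_t\to\Theta\to I^tJ_s[-i]\to,\qquad \Theta\to J_tI^s\to I^tJ_s[1-i]\to.$$
\end{enumerate}
\end{prop}

We first describe the orbits of $P$ on $X=G/P_\zeta$. Let $\M$ be the complex of equivariant vector bundles on $X$ such that $I^sM=\HH(X,\M)$. The points of $X$ are isotropic lines in $V$. Pairing with a nonzero vector of $V_\xi$ gives a $P$-semi-invariant section $\sigma$ of the dual of the tautological line bundle.

If the types agree, the line $V_\xi$ is a point $x$ of $X$ fixed by $P$, and we put $U=X\setminus\{x\}$. If they differ, we put $U=X$. In both cases let $Y\subset U$ be the zero subscheme of $\sigma$.

When the types agree, Witt's theorem and the equality $\p+\p^-=\g$ show that $U\setminus Y$ is the orbit $P/(Z_\xi\times G^\xi)$ of the line $V_{-\xi}$. When they differ, the equation $\sigma$ is odd and $Y$ has the same underlying space as $X$.

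If the types agree and $G$ has only one coordinate of this type, then $Y$ is empty and $J_uM=0$ for all $u$. In this case all the contributions of $Y$ below are zero. Otherwise we choose $\zeta\neq\xi$ and put
$$\beta=\xi+\zeta,\qquad Q=P_\xi\cap P_\zeta,\qquad \kappa=\begin{cases}1&\text{if the types agree,}\\-1&\text{if they differ.}\end{cases}$$
The only root in which both $\xi$ and $\zeta$ have negative coefficients is $-\beta$, so $\g/(\p_\xi+\p_\zeta)\simeq\g_{-\beta}$. Since $\g_{-\beta}V_\zeta=V_{-\xi}$, the differential of $\sigma$ does not vanish at the point $V_\zeta$. By Witt's theorem the even part of $P$ is transitive on the points of $Y$. Hence $Y$ is smooth, and $P/Q\to Y$ is bijective and an isomorphism on tangent spaces. Thus $Y=P/Q$, and its normal bundle $\mathcal N$ is associated with $\C_{-\beta}$.

\begin{leme}\label{orbit}
For $k\in\mathbb Z$, the complex $F_k(M):=J_t\HH(Y,\M|_Y\otimes\mathcal N^k)$ has a finite filtration, functorial in $M$, with factors
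$$I^{s-i}J_{t+i}M[-j],\qquad i=k+j-\kappa,$$
in the order of increasing $j$. Here $j\in\{0,1\}$ if $\kappa=1$, and $j\geq0$ if $\kappa=-1$.
\end{leme}

\begin{proof}
Let $R_1$ be the unipotent radical of the parabolic subgroup of $G^\zeta$ attached to $\xi$, and $R_2$ that of the parabolic subgroup $P_2\subset G^\xi$ attached to $\zeta$. Inspection of the roots shows that the root subgroup $G_\beta$ is normal in $Q$, that $[\rr_1,\rr_2]\subset\g_\beta$, and that
$$\bar Q:=Q/G_\beta=(Z_\xi\times Z_\zeta\times G^{\xi\zeta})\ltimes(R_1\times R_2).$$
The fibre of $\M|_Y\otimes\mathcal N^k$ at $V_\zeta$ is
$$W=\big(\C_{(s+\varrho_\zeta)\zeta}\boxtimes M\big)\otimes\C_{-k\beta}.$$
The subgroups $G_\beta$ and $R_2$ act trivially on it, because they lie in $R_\zeta$.

By definition, $F_k(M)$ is the weight space of weight $t-\varrho_\xi$ in $\varphi_*W$, where $\varphi$ is the composition $Q\to P\to Z_\xi\times G^\xi$. We compute $\varphi_*$ by means of the other factorization
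$$Q\xrightarrow{\ \pi\ }\bar Q\longrightarrow\bar Q/R_1=Z_\xi\times P_2\hookrightarrow Z_\xi\times G^\xi.$$
The projection formula gives $\pi_*W=W\otimes\pi_*\C$. The $j$-th cohomology of $\pi_*\C$ is $\Lambda^j(\g_\beta^*)=\C_{-j\beta}$, where $j\in\{0,1\}$ if $\beta$ is even and $j\geq0$ if $\beta$ is odd. We filter $\pi_*\C$ by its truncations. The $j$-th factor of $\varphi_*W$ is then
$$\RInd_{P_2}^{G^\xi}\big(\C_{(s+\varrho_\zeta)\zeta-(k+j)\beta}\otimes C^\bullet(\rr_1,M)\big)[-j],$$
with $R_2$ acting trivially.

Let $\bar\varrho_\xi$ and $\bar\varrho_\zeta$ be the constants of Section \ref{setting} for the supergroups $G^\zeta$ and $G^\xi$ respectively. We have $\varrho_\xi=\bar\varrho_\xi+\kappa$ and $\varrho_\zeta=\bar\varrho_\zeta+\kappa$. So the weight $t-\varrho_\xi$ selects the weight $(t+i)-\bar\varrho_\xi$ in $C^\bullet(\rr_1,M)$, and $Z_\zeta$ acts with weight $(s-i)+\bar\varrho_\zeta$. This gives the factor in the statement.

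Finally, $J_{t+i}M=0$ for large $i$, and the truncation $\tau_{>j}\pi_*\C$ contributes only in degrees which tend to infinity with $j$. Its contribution is therefore zero for large $j$, and the filtration is finite.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mackey}]
We may assume that $M$ has eigenvalue $c$. By Lemma \ref{casimir}, $J_tI^sM$ has eigenvalue $c'=c+(\zeta,\zeta)s^2-(\xi,\xi)t^2$, and $I^{s-i}J_{t+i}M$ has eigenvalue
\begin{equation}\label{eigen}
c'-2(\xi,\xi)\,i(s+t)\ \text{ if }\kappa=1,\qquad c'+2(\zeta,\zeta)\,i(i+t-s)\ \text{ if }\kappa=-1.
\end{equation}

Suppose first that the types agree, so that $Y$ is an even divisor in $U$. Let $\M(\infty Y)$ be the direct image of $\M|_{U\setminus Y}$ under the affine embedding $U\setminus Y\subset U$. We have functorial triangles
\begin{gather}
J_t\HH_x(X,\M)\to J_tI^sM\to J_t\HH(U,\M)\to,\label{A}\\
J_t\HH(U,\M)\to J_t\HH(U\setminus Y,\M)\to J_t\HH(U,\M(\infty Y)/\M)\to.\label{B}
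\end{gather}
We compute the contributions of the three orbits.

{\it The fixed point.} Let $\mathcal L(W)$ be the bundle associated with a finite-dimensional $P$-module $W$. Its local cohomology at $x$ is concentrated in degree $d_\xi$, and it carries compatible actions of $\g$ and $P$. The subspace killed by the maximal ideal of $x$ is $W\otimes\Ber(\g/\p)$. We obtain a natural map
$$U(\g)\otimes_{U(\p)}(W\otimes\Ber(\g/\p))\longrightarrow H^{d_\xi}_x(X,\mathcal L(W)).$$
Filter the source by degree and the target by the annihilators of the powers of the maximal ideal. Both associated graded spaces are $S^\bullet(\g/\p)\otimes W\otimes\Ber(\g/\p)$, and the graded map is bijective because $\g/\p$ is the tangent space at $x$. So the map is an isomorphism (compare \cite{Ke}). Since $\Ber(\g/\p)=\C_{-2\varrho_\xi\xi}$, the first term of (\ref{A}) is $\mathcal V_t^sM[-d_\xi]$. It has eigenvalue $c'$ by Lemma \ref{casimir}.

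{\it The open orbit.} Some element of the even part of $G$ exchanges $V_\xi$ and $V_{-\xi}$ and acts by a scalar on their orthogonal complement. It centralizes $G^\xi$, so the fibre of $\M$ at $V_{-\xi}$ is $\C_{-(s+\varrho_\xi)\xi}\boxtimes M$. The composition $Z_\xi\times G^\xi\to P\to Z_\xi\times G^\xi$ is the identity. Hence the middle term of (\ref{B}) is $M$ if $s+t=0$, and zero otherwise.

{\it The divisor.} The quotient $\M(\infty Y)/\M$ is the union of an increasing filtration, by the order of the pole, with factors $\M|_Y\otimes\mathcal N^k$, $k\geq1$. In Lemma \ref{orbit} we then have $i=k+j-1\geq0$, and $i=0$ only for $(k,j)=(1,0)$.

If $s+t\neq0$, then by (\ref{eigen}) the functor $\pr_{c'}$ kills all the factors with $i>0$. It therefore sends the last term of (\ref{B}) to $I^sJ_tM$, and the first term to $I^sJ_tM[-1]$. Applying $\pr_{c'}$ to (\ref{A}) proves (1).

Under the hypotheses of (2), we have $\mathcal V_t^{-t}=0$ by (\ref{verma}), and all the factors coming from the divisor vanish. So the natural maps $J_tI^{-t}M\to J_t\HH(U,\M)\to M$ are isomorphisms.

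Suppose now that the types differ. The ideal of $Y$ is locally generated by one odd coordinate, so there is an exact sequence
$$0\to\M|_Y\otimes\mathcal N^{-1}\to\M\to\M|_Y\to0.$$
It gives a triangle $\pr_{c'}F_{-1}(M)\to J_tI^sM\to\pr_{c'}F_0(M)\to$. In Lemma \ref{orbit} we have $i=j\geq 0$ for $F_{-1}$, and $i=j+1\geq1$ for $F_0$. By (\ref{eigen}), only the factors with $i=0$ or $i=s-t$ survive.

If $t\geq s$, this leaves the single factor $I^sJ_tM$, which proves (3). If $i=s-t>0$, it leaves $I^sJ_tM$ and $I^tJ_sM[-i]$ in $F_{-1}$, and $I^tJ_sM[1-i]$ in $F_0$. This proves (4), with $\Theta M=\pr_{c'}F_{-1}(M)$.
\end{proof}

\section{The Clifford relations between functors}

For $ab>0$, let $\mathcal V^a_b$ denote the functor $\mathcal V^{|a|}_{|b|}$ of the type given by the sign of $a$.

\begin{theo}\label{main}
Let $a,b\in\half$. Put $\nu=1$ if $ab>0$ and $\nu=0$ if $ab<0$. The following relations hold between endofunctors of $\D$.
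\begin{enumerate}
\item One has $\Gamma^a\Gamma^a=H_aH_a=\nabla^a\nabla^a=0$. If $a\neq b$ and $|a|\geq|b|$, then
$$\Gamma^b\Gamma^a\simeq\Gamma^a\Gamma^b[\nu],\qquad H_bH_a\simeq H_aH_b[\nu],\qquad\nabla^b\nabla^a\simeq\nabla^a\nabla^b[-\nu].$$
\item The counit and the unit of the adjunction form a triangle
$$\Gamma^aH_a\to\Id\to H_a\Gamma^a\to.$$
The functors $\Gamma^a$ and $H_a$ are mutually inverse equivalences between $\ker H_a$ and $\ker\Gamma^a$.
\item If $a\neq b$ and $|b|\geq|a|$, then $H_b\Gamma^a\simeq\Gamma^aH_b[\nu]$.
\item If $|b|<|a|$ and $ab>0$, there is a triangle
$$\Gamma^aH_b\to\mathcal V^a_b\to H_b\Gamma^a\to,$$
and $\mathcal V_b^a$ induces zero on $\K$. If $|b|<|a|$ and $ab<0$, there are a functor $\Theta^a_b$ and triangles
$$\Gamma^aH_b\to\Theta^a_b\to\Gamma^{-b}H_{-a}[-i]\to,\qquad\Theta^a_b\to H_b\Gamma^a\to\Gamma^{-b}H_{-a}[1-i]\to,$$
where $i=|a|-|b|$.
\item For all $a\neq b$, one has $H_b\nabla^a\simeq\nabla^aH_b[-\nu]$.
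\end{enumerate}
\end{theo}

\begin{proof}
The relations between the $\Gamma$'s follow from Lemma \ref{adj} and Proposition \ref{ranktwo}; its condition $s+t\neq0$ holds because $|a|+|b|>0$. Passing to right adjoints and to duals gives the rest of (1).

Now apply Proposition \ref{mackey} with $s=|a|$ and $t=|b|$, and shift by $d_\zeta$. If $ab>0$, the constant $d_\zeta$ is smaller by $2$ for the induction in $I^sJ_t$ than for the one in $J_tI^s$. We obtain a triangle
$$\mathcal V^a_b\to H_b\Gamma^a\to\Gamma^aH_b[1]\to.$$
If $ab<0$, the constant is the same for both inductions. Together with (\ref{verma}), this proves (3) and (4). Taking $s=-|a|$ and $t=|b|$ instead proves (5), since then $t>s$.

For $a=b$ we have obtained a triangle $\Gamma H\xrightarrow{u}\Id\xrightarrow{v}H\Gamma\to$, where we drop the index. The morphism $u$ is invertible on $\ker\Gamma$, and $v$ is invertible on $\ker H$. Since $\Gamma\Gamma=HH=0$, the functors $\Gamma$ and $H$ restrict to mutually inverse equivalences between $\ker H$ and $\ker\Gamma$. They are adjoint, so the counit $u'$ is invertible on $\ker\Gamma$ and the unit $v'$ is invertible on $\ker H$.

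For any $N$, naturality gives
$$u'_N\circ\Gamma H(u_N)=u_N\circ u'_{\Gamma HN},\qquad H\Gamma(v_N)\circ v'_N=v'_{H\Gamma N}\circ v_N.$$
The morphisms $H(u_N)$ and $\Gamma(v_N)$ are invertible, again because $HH=\Gamma\Gamma=0$. So $u'$ and $v'$ differ from $u$ and $v$ by automorphisms of the functors $\Gamma H$ and $H\Gamma$. This proves (2).
\end{proof}

Passing to $\K$ in (1)--(4) gives the relations (\ref{cliff}), that is, \cite[Theorem 1]{GS}. For $ab>0$ the anticommutation comes from the shift, and for $ab<0$ it comes from the factor $sgn(a)^m$.

\section{Fock spaces in $\D$}\label{secfock}

Let $\mathcal C\subset\D$ be the full subcategory of objects killed by all the $H_a$. Let $\mathcal C_k\subset\D_{k,k}$ be the triangulated subcategory generated by $\one_k$.

\begin{prop}\label{vacuum}
One has $\mathcal C=\oplus_{k\geq0}\mathcal C_k$. In particular $\mathcal C$ is stable under duality.
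\end{prop}

\begin{proof}
For $G_{k,k}$ we have $\varrho_\xi=-\frac12$ in both types. So $J_t^\xi\one_k=0$ for $t>0$, and $\mathcal C_k\subset\mathcal C$.

Conversely, let $N\in\mathcal C\cap\D_{m,n}$ be nonzero. For a coordinate $\xi$, let $p_\xi$ be the largest weight of $Z_\xi$ in the cohomology of $N$. By the symmetry under the Weyl group, $p_\xi\geq0$. The complex $J^\xi_{p_\xi+\varrho_\xi}N$ is quasi-isomorphic to the weight space $N_{p_\xi}$, so it is nonzero. Hence $p_\xi+\varrho_\xi<0$.

This means that $0\leq p_\xi\leq n-m$ in type $\varepsilon$, and $0\leq p_\xi\leq m-n$ in type $\delta$. If $m>n$, there is a coordinate of type $\varepsilon$ and the first condition fails. The case $n>m$ is excluded in the same way. So $m=n$ and all the $p_\xi$ vanish. The cohomology of $N$ then has only the weight $0$, so it is a sum of trivial modules.
\end{proof}

We order $\half$ by $\frac12\prec-\frac12\prec\frac32\prec-\frac32\prec\cdots$. For a finite subset $S=\{a_1\succ\dots\succ a_r\}$ we put
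$$\Gamma^S:=\Gamma^{a_1}\cdots\Gamma^{a_r},\qquad\nabla^S:=\nabla^{a_1}\cdots\nabla^{a_r}.$$
We write $S\prec T$ if $S\neq T$ and the largest element of the symmetric difference of $S$ and $T$ lies in $T$.

\begin{theo}\label{fock}
The subcategories $\Gamma^S\mathcal C$ form a semiorthogonal decomposition of $\D$. More precisely:
\begin{enumerate}
\item the functor $\Gamma^S:\mathcal C\to\D$ is fully faithful;
\item if $S\prec T$, then $\Hom(\Gamma^TM,\Gamma^SN)=0$ for all $M,N\in\mathcal C$;
\item every object of $\D$ has a finite filtration with factors $\Gamma^SN_S$, $N_S\in\mathcal C$, in the order of decreasing $S$.
\end{enumerate}
Moreover, for $M,N\in\mathcal C$,
\begin{equation}\label{orth}
\Hom(\Gamma^SM,\nabla^TN)\simeq\begin{cases}\Hom(M,N)&\text{if }S=T,\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{theo}

\begin{proof}
Let $N\in\mathcal C$. Parts (3) and (5) of Theorem \ref{main} give
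\begin{equation}\label{kill}
H_b\Gamma^SN=0\ \text{ if }b\succ a\text{ for all }a\in S,\qquad H_b\nabla^SN=0\ \text{ if }b\notin S.
\end{equation}
Since $\Gamma^a$ is fully faithful on $\ker H_a$, assertion (1) follows by induction on $|S|$. For the same reason, in proving (2) we may cancel the common initial factors of $\Gamma^T$ and $\Gamma^S$. The largest element $b$ of $T$ is then larger than all the elements of $S$, and (2) follows from adjunction and (\ref{kill}).

Let $\D_c$ be the subcategory killed by all the $H_b$ with $b\succeq c$. Then $\D_{1/2}=\mathcal C$, and every object belongs to some $\D_c$. We show by induction on $c$ that the objects of $\D_c$ have a filtration as in (3), involving only subsets of $\{a\,|\,a\prec c\}$.

Let $c^+$ be the successor of $c$, and let $N\in\D_{c^+}$. By parts (1) and (3) of Theorem \ref{main}, both $H_cN$ and $H_c\Gamma^cN$ belong to $\D_c$. The induction hypothesis applies to them, and the triangle
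$$\Gamma^cH_cN\to N\to H_c\Gamma^cN\to$$
gives the required filtration of $N$. This proves (3).

It remains to prove (\ref{orth}). If there is $b\in S\setminus T$, we move $\Gamma^b$ to the left in $\Gamma^S$, at the cost of a shift, and conclude by adjunction and (\ref{kill}). The case $T\not\subset S$ reduces to this one, since
$$\Hom(\Gamma^SM,\nabla^TN)=\Hom(\Gamma^TN^*,\nabla^SM^*).$$
Finally let $S=T$, let $a$ be its largest element, and put $S'=S\setminus\{a\}$. By (\ref{kill}) and Proposition \ref{mackey}(2), we have $H_a\nabla^a\nabla^{S'}N\simeq\nabla^{S'}N$. Hence
$$\Hom(\Gamma^SM,\nabla^SN)\simeq\Hom(\Gamma^{S'}M,\nabla^{S'}N),$$
and we conclude by induction.
\end{proof}

We set $\Delta(S,k):=\Gamma^S\one_k$ and $\nabla(S,k):=\nabla^S\one_k$. Boe, Kujawa and Nakano \cite{BKN} showed that $\Ext^\bullet(\one_k,\one_k)$ is the algebra of polynomial functions on the odd part of $\mathfrak{osp}(2k+1,2k)$ which are invariant under the even part. It is a polynomial algebra $\C[u_4,u_8,\dots,u_{4k}]$, with $u_i$ of degree $i$.

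\begin{coro}\label{cor}
\begin{enumerate}
\item One has $\Ext^\bullet(\Delta(S,k),\Delta(S,k))\simeq\C[u_4,\dots,u_{4k}]$. The graded space $\Ext^\bullet(\Delta(S,k),\nabla(T,l))$ is isomorphic to this algebra if $(S,k)=(T,l)$, and is zero otherwise.
\item The objects $\Delta(S,0)$ form an exceptional collection. Up to sign, their classes are the Euler characteristics $\mathcal E(\lambda)$, $\lambda\in\Lambda^+_{m,n}$, of \cite{GS}.
\item The classes $[\Delta(S,k)]$ form a $\mathbb Z$-basis of $\K$. As a module over the Clifford algebra, $\K$ is the direct sum of the integral Fock spaces with vacuum vectors $[\one_k]$, $k\geq0$.
\end{enumerate}
\end{coro}

\begin{proof}
Assertion (1) and the first half of (2) are special cases of Theorem \ref{fock}. The second half of (2) is \cite[Proposition 6]{GS}. The semiorthogonal decomposition gives $\K\simeq\oplus_SK_0(\mathcal C)$, and $K_0(\mathcal C)=\oplus_k\mathbb Z[\one_k]$ by Proposition \ref{vacuum}. The vector $[\one_k]$ is killed by all the $\eta_a$, and $[\Delta(S,k)]=\pm\gamma^{a_1}\cdots\gamma^{a_r}[\one_k]$. This proves (3).
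\end{proof}

\section{An obstruction in $SOSP(3,2)$}

We now show that Theorem \ref{main} cannot be strengthened to a full set of isomorphisms.

The category $\mathcal F_{1,1}$ is the sum of a semisimple category and of the principal block $\mathcal B$, which is the part where $\Omega$ is nilpotent. We use Germoni's description of $\mathcal B$ (\cite{Ge}, see also \cite{ES}). Consider the tree $D_\infty$ with vertices $0,1,2,\dots$, in which $0$ and $1$ are joined to $2$, and $j$ is joined to $j+1$ for $j\geq2$. Then $\mathcal B$ is equivalent to the category of finite-dimensional modules over the zigzag algebra of this tree.

This algebra is symmetric and graded by path length. The indecomposable projective module $\mathsf P_j$ is injective and has three graded layers: the simple module $L_j$, the sum of the $L_{j'}$ for $j'$ adjacent to $j$, and $L_j$ again. The Cartan matrix is $2+\mathsf A$, where $\mathsf A$ is the adjacency matrix.

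A complex is {\it perfect} if it is quasi-isomorphic to a bounded complex of projective modules. We call $M$ and $N$ {\it orthogonal} if $\Hom(M,N[i])=\Hom(N,M[i])=0$ for all $i$.

\begin{leme}\label{tate}
If $M,N\in D^b(\mathcal B)$ are orthogonal, then one of them is perfect.
\end{leme}

\begin{proof}
Assume that neither is perfect. Let $E'\to M\to E''$ be a projective and an injective resolution, and let $E$ be the cone of $E'\to E''$. The complex $\Hom^\bullet(E',N)$ is acyclic. Since the algebra is symmetric, $\Hom^\bullet(E'',N)$ is dual to $\Hom^\bullet(N,E'')$, so it is acyclic too. Hence $\Hom^\bullet(E,N)$ is acyclic.

The cohomology of this last complex is the Tate cohomology of the pair $(M,N)$. It depends only on the images of $M$ and $N$ in the quotient of $D^b(\mathcal B)$ by the perfect complexes, and this quotient is the stable category of $\mathcal B$ (\cite{Bu,Ri}). We may therefore replace $M$ and $N$ by nonzero modules without projective summands, keeping only the property that $\Hom^\bullet(E,N)$ is acyclic.

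Such modules are killed by the square of the radical, since otherwise they would contain one of the injective modules $\mathsf P_j$. So we can grade them, with a complement of the radical in degree $0$ and the radical in degree $1$. Let $x=(x_j)$ and $y=(y_j)$ be the graded dimension vectors of $M$ and $N$, with entries in $\mathbb Z[q]$. We write $\langle\cdot,\cdot\rangle$ for the standard bilinear pairing of vectors, and a bar for the substitution $q\mapsto q^{-1}$.

Put $\mathsf C=(q+q^{-1})+\mathsf A$, and define a vector $\phi$ by
$$\phi_0=\phi_1=1,\qquad\phi_j=(-q)^{j-1}+(-q)^{1-j}\quad(j\geq2).$$
Then $\mathsf C\phi=0$. We claim that
\begin{equation}\label{nonzero}
\langle\phi,x\rangle\neq0,\qquad\langle\phi,y\rangle\neq0.
\end{equation}
Indeed, let $r$ be the largest vertex such that $x_r=x'+x''q$ is nonzero. If $r\leq1$, then $\langle\phi,x\rangle=x_0+x_1\neq0$. If $r\geq2$, the coefficients of $q^{1-r}$ and of $q^r$ in $\langle\phi,x\rangle$ are $\pm x'$ and $\pm x''$. The same argument applies to $y$.

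Now take for $E'$ and $E''$ the minimal graded resolutions of $M$. Let $\mathsf P_j\langle k\rangle$ denote $\mathsf P_j$ placed in degrees $k-1,k,k+1$. Let $p'_j$ and $p''_j$ be the alternating sums of the multiplicities of $\mathsf P_j\langle k\rangle$ in the terms of $E'$ and $E''$, weighted by $q^k$. By minimality, $k\geq i+1$ in the $i$-th term of $E'$, and $k\leq-i$ in the $i$-th term of $E''$. So $p'_j\in\mathbb Z[[q]]$, $p_j''\in\mathbb Z[[q^{-1}]]$, and
$$\mathsf Cp'=x=\mathsf Cp''.$$
The difference $w=p'-p''$ has entries in the $\mathbb Z[q^{\pm1}]$-module $\mathbb Z[[q,q^{-1}]]$, and $\mathsf Cw=0$. Solving these equations one vertex after another gives $(q+q^{-1})w_j=-\phi_jw_2$ for all $j$.

The complex $\Hom^\bullet(E,N)$ is acyclic and finite-dimensional in each internal degree. Its graded Euler characteristic is $\pm q\langle\bar w,y\rangle$, so $\langle\bar w,y\rangle=0$. Since $\bar\phi=\phi$, multiplication by $q+q^{-1}$ gives
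\begin{equation}\label{torsion}
\bar w_2\,\langle\phi,y\rangle=0.
\end{equation}

To compute $w_2$, define a vector $g$ by $g_0=g_1=1$ and $g_j=-(q+q^{-1})(-q)^{j-2}$ for $j\geq2$. If $e_2$ is the basis vector at the vertex $2$, a direct calculation gives
$$\mathsf Cg=(1-q^{-2})e_2,\qquad qg+q^{-1}\bar g=(q+q^{-1})\phi.$$
Since $\mathsf C$ is symmetric, we obtain $\langle g,x\rangle=(1-q^{-2})p'_2$ and $\langle\bar g,x\rangle=(1-q^2)p''_2$. The sums involved converge in $\mathbb Z((q))$ and in $\mathbb Z((q^{-1}))$ respectively. Therefore
$$(1-q^2)w_2=-q^2\langle g,x\rangle-\langle\bar g,x\rangle=-(1+q^2)\langle\phi,x\rangle.$$
Multiplying (\ref{torsion}) by $1-q^{-2}$, we find that the product of the Laurent polynomials $1+q^{-2}$, $\langle\phi,\bar x\rangle$ and $\langle\phi,y\rangle$ is zero. This contradicts (\ref{nonzero}).
\end{proof}

For $s\in\half$, $s>0$, we put $\Delta_s:=\Gamma^s\Gamma^{-s}\one_0\simeq\Gamma^{-s}\Gamma^s\one_0$. It belongs to $D^b(\mathcal B)$ by Lemma \ref{casimir}.

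\begin{leme}\label{odd}
No perfect complex in $D^b(\mathcal B)$ has class $\pm[\Delta_s]$.
\end{leme}

\begin{proof}
Consider $\chi(M,N)=\sum_i(-1)^i\dim\Hom(M,N[i])$. This sum is finite and depends only on $[N]$ when $M$ is perfect, and also, by adjunction, when $M=\Delta_s$. If $M$ is perfect, then $\chi(M,N)=\chi(N,M)$ because the algebra is symmetric, and $\chi(M,M)$ is even because the Cartan matrix is symmetric with even diagonal. If moreover $[M]=\pm[\Delta_s]$, Corollary \ref{cor} gives the contradiction
$$1=\chi(\Delta_s,\Delta_s)=\pm\chi(\Delta_s,M)=\pm\chi(M,\Delta_s)=\chi(M,M).\qedhere$$
\end{proof}

\begin{theo}\label{nogo}
\begin{enumerate}
\item If $|b|<|a|$, the object $M=\Gamma^{-a}\one_0$ satisfies $\Gamma^aH_bM=0$ and $H_b\Gamma^aM\neq0$. So, for $a\neq b$, the functor $H_b\Gamma^a$ is isomorphic to a shift of $\Gamma^aH_b$ if and only if $|b|\geq|a|$.
\item For every $a$, there is an object of $\D_{1,1}$ on which the triangle (\ref{tri}) does not split.
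\item There is no family of triangulated endofunctors $A^a,B_a$ of $\D$, $a\in\half$, with the following properties:
\begin{itemize}
\item $A^a$ induces $\pm\gamma^a$ on each $K_0(\D_{m,n})$, $A^aA^a=0$ and $B_a\one_0=0$;
\item for $a\neq b$ and $N\in\D$, the object $B_bA^aN$ is isomorphic to a shift of $A^aB_bN$;
\item for every $a$, there is a triangle of functors
$$A^aB_a\to\Id\to B_aA^a\to\qquad\text{or}\qquad B_aA^a\to\Id\to A^aB_a\to.$$
\end{itemize}
\end{enumerate}
\end{theo}

\begin{proof}
(1) The object $H_bM$ is either zero or lies in $\D_{0,0}$, where $\Omega=0$. In the second case Lemma \ref{casimir} gives it the eigenvalue $\pm(a^2-b^2)\neq0$. So $H_bM=0$.

Put $s=|a|$ and $t=|b|$, so that $\Gamma^aM\simeq\Delta_s$. By Theorem \ref{fock}, $\Hom(\Delta_s,\Delta_t[i])=0$ for all $i$. Neither object is perfect, by Lemma \ref{odd}. So Lemma \ref{tate} shows that
$$\Hom(\Gamma^{-b}\one_0,H_b\Delta_s[i])=\Hom(\Delta_t,\Delta_s[i])$$
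is nonzero for some $i$. Thus $H_b\Gamma^aM\neq0$.

(2) Let $s=|a|$. The simple module $\one_1\in\mathcal B$ is not perfect, and $\Hom(\Delta_s,\one_1[i])=0$ for all $i$. By Lemmas \ref{tate} and \ref{odd}, there is a nonzero morphism $f:\one_1\to\Delta_s[i]$. Complete it to a triangle
$$\Delta_s[i-1]\to N\to\one_1\xrightarrow{f}\Delta_s[i].$$
We have $\Delta_s\in\ker\Gamma^a$ and $\one_1\in\ker H_a$. By Theorem \ref{main}(2), the objects of $\ker\Gamma^a$ are in the image of $\Gamma^a$, so there are no nonzero morphisms from $\ker\Gamma^a$ to $\ker H_a$. A triangle with middle term $N$ and outer terms in these two subcategories is therefore unique up to isomorphism. So the triangle above is the value of (\ref{tri}) on $N$, and it does not split since $f\neq0$.

(3) Suppose that such a family exists. For $s>0$, put $X_s=A^sA^{-s}\one_0$. Then $[X_s]=\pm[\Delta_s]$ and $A^sX_s=0$. Moreover $B_sX_t=0$ for positive $t\neq s$, since $B_s$ commutes up to shift with $A^t$ and $A^{-t}$ and kills $\one_0$.

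Suppose that the triangle for $s$ has the first form. The natural transformation $A^sB_s\to\Id$ is then invertible on $X_s$, while $A^sB_s$ kills $X_t$. By naturality, $\Hom(X_s,X_t[i])=0$ for all $i$. If the triangle has the second form, then $B_sA^s\to\Id$ is invertible on $X_t$, while $B_sA^s$ kills $X_s$. In this case $\Hom(X_t,X_s[i])=0$ for all $i$.

Choose two positive indices $s\neq t$ whose triangles have the same form. Then $X_s$ and $X_t$ are orthogonal, and so are their components in the direct summand $D^b(\mathcal B)$ of $\D$. These components have classes $\pm[\Delta_s]$ and $\pm[\Delta_t]$. One of them is perfect by Lemma \ref{tate}, which contradicts Lemma \ref{odd}.
\end{proof}

\end{document}
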